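# Minnaert bubbles determine the density, the bulk modulus and an unknown source from one receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small gas bubble is moved through an acoustic medium, and the pressure is recorded at one point for a finite time. Senapati and Sini recovered the density, the bulk modulus and the source from such data. They assumed $C^{17}$ coefficients, unique geodesics, and prior knowledge of the source at the initial time. We remove the prior knowledge and the geometric assumption, and we need only a Hölder density and a measurable bulk modulus. With two types of bubble, both coefficients may be merely measurable. For $W^{2,\infty}$ densities we give reconstruction formulas. The proofs use the echo to second order in the bubble size, and we show that the first order does not suffice.

## 1. Introduction

### 1.1 The problem

Fix a bounded open set $\Omega\subset\mathbb R^3$, a receiver $x_0\notin\Omega$ (for instance on $\partial\Omega$), and $0<T<\infty$.

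A *medium* is a pair of measurable functions $\rho,k$ on $\mathbb R^3$, bounded above and below by positive constants. Put $a=1/\rho$, $b=1/k$ and $c=\sqrt{k/\rho}$. A *source* is a real function $J\in L^2(\mathbb R^3\times(0,T))$, extended by zero. The triple $(\rho,k,J)$ generates the wave
$$b\,v_{tt}-\operatorname{div}(a\nabla v)=J,\qquad v=0\ \text{ for }t<0.\tag{1}$$
The travel time is
$$d(x,y)=\sup\{\psi(x)-\psi(y):\ \psi\text{ Lipschitz},\ c|\nabla\psi|\le1\text{ a.e.}\}.$$
For continuous $c$, this is the distance of the metric $c^{-2}dx^2$.

A *bubble type* consists of a bounded connected Lipschitz domain $B$ and constants $\rho_1,k_1>0$. Let $X$ be the capacitary potential of $B$: it equals $1$ in $B$, is harmonic outside $\overline B$, and vanishes at infinity. The measure $\nu=-\Delta X$ has mass $C_B$, the capacity of $B$. We translate $B$ so that $\int y\,d\nu(y)=0$. This only fixes which point is called the position of the bubble. Set
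$$\mu=k_1C_B/|B|.$$

For $z\in\Omega$ and small $\varepsilon$, replace $(\rho,k)$ by $(\varepsilon^2\rho_1,\varepsilon^2k_1)$ in $D=z+\varepsilon B$. Let $u$ be the resulting solution of (1). The data are the *echoes*
$$w_\varepsilon(z,t)=u(x_0,t)-v(x_0,t),\qquad t<T.$$
Values of waves at a point are distributions in $t$; see §2.2.

We call $z$ **audible** if $v(z,\cdot)$ does not vanish identically on $(-\infty,T-d(z,x_0))$. By (12) below, this says exactly that the leading term of the echo is nonzero before time $T$.

The echoes of two triples **agree at $z$** if
$$\varepsilon^{-2}\big(w_\varepsilon(z,\cdot)-\tilde w_\varepsilon(z,\cdot)\big)\to0\quad\text{in }\mathcal D'(-\infty,T)$$
along some sequence $\varepsilon\to0$. In particular, equal measurements give agreeing echoes.

### 1.2 Previous results

The best result known to us is that of Senapati and Sini [10]. They reconstruct $(\rho,k,J)$ from the term of order $\varepsilon$ in the echo, under the following assumptions.

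1. The functions $\rho,k$ are $C^{17}$ and equal $1$ outside $\Omega$.
2. Any two points of $\overline\Omega$ are joined by a unique geodesic, and $\Omega$ is geodesically convex.
3. The source is sufficiently smooth. Its first nonvanishing initial derivative $\partial_t^mJ(\cdot,0)$, with $m\ge8$, has no zero in $\Omega$.
4. Either this derivative, or one of $\rho$ and $k$, is known.

They expected the need for this prior knowledge to be optimal.

Related results use droplets instead of bubbles. Senapati, Sini and Wang [11] recover the speed and the source when the density is constant. Hou, Sini and Wang [5] recover the source in a known homogeneous medium. In the frequency domain, Dabrowski, Ghandriche and Sini [3] recover $C^1$ coefficients using bubbles and known incident plane waves.

For a homogeneous background, Li and Sini [6] computed the radiation damping of a bubble in the time domain. They suggested that its period and lifetime could be used for imaging.

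### 1.3 New results

Let
$$\mathcal Q=\{(x,t)\in\Omega\times(0,T):\ t+d(x,x_0)<T\}.$$
This is the part of $\Omega\times(0,T)$ from which a signal can reach the receiver in time.

**Theorem 1 (main theorem).** *Fix one bubble type. Let $(\rho,k,J)$ and $(\tilde\rho,\tilde k,\tilde J)$ be triples whose media coincide outside $\Omega$. Assume that $\rho,\tilde\rho$ are Hölder continuous and that $J,\tilde J\in L^2(0,T;L^p(\Omega))$ for some $p>3$. Suppose that every $z\in\Omega$ is audible for the first triple, and that the echoes agree at every $z\in\Omega$. Then*
$$\rho=\tilde\rho,\qquad k=\tilde k\ \text{ a.e.},\qquad J=\tilde J\ \text{ a.e. in }\mathcal Q.$$

Assumptions 2 and 4 are thus removed, and assumption 1 is reduced to Hölder continuity of $\rho$. Assumption 3 is replaced by audibility, which is much weaker (Proposition 5).

The next result is pointwise and needs no continuity.

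**Theorem 2 (measurable media).** *For any two triples, the following holds at almost every $z\in\Omega$ that is audible for the first.*

*(a) If the echoes agree at $z$, then $c(z)=\tilde c(z)$.*

*(b) If they agree at $z$ for two bubble types with different $\mu$, then $\rho(z)=\tilde\rho(z)$ and $k(z)=\tilde k(z)$.*

*If almost every $z\in\Omega$ is audible and satisfies the hypothesis of (b), and the media coincide outside $\Omega$, then also $J=\tilde J$ a.e. in $\mathcal Q$.*

For the reconstruction formulas, let $\mathcal G^0_s$ be the Green function of $-\Delta+s^2c^{-2}$ on $\mathbb R^3$. Its regular part
$$\mathcal R^0(z,s)=\lim_{x\to z}\Big(\mathcal G_s^0(x,z)-\frac1{4\pi|x-z|}\Big)$$
depends only on $c$.

**Theorem 3 (reconstruction with one bubble type).** *Let $\rho\in W^{2,\infty}(\mathbb R^3)$, let $\rho=k=1$ outside $\Omega$, and let almost every point of $\Omega$ be audible. For a.e. $z\in\Omega$,*
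$$w_\varepsilon=\varepsilon W_1+\varepsilon^2W_2+o(\varepsilon^2)\quad\text{in }\mathcal D'(-\infty,T).$$
*Choose $\theta$ with $\inf\operatorname{supp}W_1<\theta<T$. Choose a smooth $\eta$ supported in $(-\infty,T)$ and equal to $1$ near $(-\infty,\theta]$. Put*
$$I_j(s)=\langle W_j,\eta(t)e^{-st}\rangle,\qquad K(s)=\frac{I_2(s)}{C_BI_1(s)},\qquad \Sigma=\{s\ge1:|I_1(s)|\ge e^{-\theta s}\}.$$
*Then $\Sigma$ is unbounded. As $s\to\infty$ in $\Sigma$,*
$$\frac1{4\pi c(z)}=\lim\frac{K(s)}s,\tag{2}$$
*and the following limit exists:*
$$V(z)=\frac{8\pi}{c(z)}\lim s\big(K(s)+\mathcal R^0(z,s)\big).$$
*The function $\phi=\rho^{-1/2}$ is the unique solution, bounded above and below by positive constants, of*
$$-\Delta\phi+V\phi+2\mu c^{-2}\phi^3=0\ \text{ in }\Omega,\qquad\phi-1\in H^1_0(\Omega).\tag{3}$$
*Then $k=\rho c^2$, the convolution equation (11) determines $v$ in $\mathcal Q$, and (1) gives $J$ there.*

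The accuracy $o(\varepsilon^2)$ cannot be relaxed to $O(\varepsilon^2)$.

**Theorem 4 (sharpness).** *Take any two media with $W^{2,\infty}$ densities, and any $T>\sup_\Omega(d+\tilde d)(\cdot,x_0)$. There are sources $J,\tilde J\in L^2(0,T;L^6(\mathbb R^3))$ with the following properties. Every $z\in\Omega$ is audible for both triples, $v(x_0,t)=\tilde v(x_0,t)$ for $t<T$, and $\varepsilon^{-2}(w_\varepsilon-\tilde w_\varepsilon)(z,\cdot)$ converges in $\mathcal D'(-\infty,T)$ for every $z\in\Omega$.*

**Proposition 5 (audibility).**

*(a) Suppose that, for some $\theta\le T-d(z,x_0)$, the source has one sign and is not a.e. zero in the cone $\{(y,t):t+d(y,z)<\theta\}$. Then $z$ is audible.*

*(b) If $\rho$ is Lipschitz, then almost every $z$ with $J(z,\cdot)\not\equiv0$ on $(0,T-d(z,x_0))$ is audible.*

Under assumption 3, part (a) applies with small $\theta$ whenever $d(z,x_0)<T$. So Theorem 1 covers the triples of [10], with the same recording time. Part (a) also covers any nonzero source $J\ge0$, however small its support, once $T$ is large.

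Our results concern the limit $\varepsilon\to0$, and they use one more order of the echo than [10]. We make no claim for a single fixed bubble size or for noisy data.

The idea is that the second term of the echo describes the bubble's response to its own radiation. It is the first term convolved with a kernel that does not depend on the source. The high-frequency behaviour of this kernel gives $c$, and a comparison of capacities then gives $\rho$. The expansion has the form familiar from point interactions [7], with the capacity formula for the Minnaert frequency from [1]. No result of [10] is used.

## 2. Preliminaries

### 2.1 Laplace transforms

Let $\Pi=\{\operatorname{Re}s\ge1\}$. Let $\mathcal A$ be the algebra of functions holomorphic near $\Pi$ and polynomially bounded on $\Pi$. Each $F\in\mathcal A$ is the Laplace transform of a unique distribution supported in $[0,\infty)$. Write $\tau(F)$ for the infimum of that support. We use the classical formula
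$$\tau(F)=-\limsup_{s\to+\infty}s^{-1}\log|F(s)|.\tag{4}$$

To prove it, divide by a power of $s$, which changes neither side, so that $|F|\le C|s|^{-2}$. The inverse transform $f$ is then continuous, with $|f|\le Ce^t$. If $f=0$ for $t<\theta$, then $|F(s)|\le Ce^{-\theta s}$ for real $s\ge2$. Conversely, assume this bound and let $\theta'<\theta$. The function $s^2e^{\theta's}F$ has exponential type and is bounded on $\partial\Pi$ and on $[1,\infty)$. By Phragmén–Lindelöf in the two quadrants, it is bounded on $\Pi$. Shifting the inversion contour gives $f=0$ for $t<\theta'$.

Formula (4) has two consequences for $E,F\in\mathcal A$.

- **(A)** If $s^{-1}\log|E(s)|\to-\delta$ as $s\to+\infty$, then $\tau(EF)=\delta+\tau(F)$.
- **(B)** If $\tau(F)<T\le\tau(EF)$, there is $\delta>0$ such that $|E(s)|\le e^{-\delta s}$ for arbitrarily large real $s$.

**Conventions.** We write $x\lesssim y$ if $x\le C|s|^Ny$ on $\Pi$, with $C,N$ independent of $s$ and of small $\varepsilon$. The notation $O(\varepsilon^j)$ means $\lesssim\varepsilon^j$. The notation $o(\varepsilon^j)$ means the same with $C=C(\varepsilon)\to0$.

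For $F_\varepsilon\in\mathcal A$, write $F_\varepsilon\rightsquigarrow0$ if the inverse transforms tend to $0$ in $\mathcal D'(-\infty,T)$. This holds if $F_\varepsilon=o(1)$. It is preserved under multiplication by bounded scalars. It is also preserved under multiplication by a fixed element of $\mathcal A$, because all supports lie in $[0,\infty)$.

### 2.2 The Green function

The operator $P_s=-\operatorname{div}(a\nabla)+s^2b$ has the symmetric bilinear form
$$Q_s(f,g)=\int a\nabla f\cdot\nabla g+s^2bfg.$$
This form is coercive, since
$$\operatorname{Re}\big(\bar s\,Q_s(f,\bar f)\big)=\operatorname{Re}s\int a|\nabla f|^2+|s|^2b|f|^2.\tag{5}$$
Hence $\|P_s^{-1}\|_{H^{-1}\to H^1}\lesssim1$. The De Giorgi–Nash–Moser estimate [4, Theorem 8.24] bounds an interior Hölder norm of $\psi$ by the $L^2$ norms of $\psi$ and $\operatorname{div}(a\nabla\psi)$. It gives
$$\|P_s^{-1}f\|_{C^{0,\alpha}(\mathbb R^3)}\lesssim\|f\|_2.\tag{6}$$
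Here $\alpha\in(0,\frac12]$ and the constants depend only on the bounds for $a,b$.

In particular, $\hat v=P_s^{-1}\hat J$ satisfies $\hat v(z,\cdot)\in\mathcal A$ for every $z$. This defines the distribution $v(z,\cdot)$, which depends continuously on $z$. The same applies to $u$.

By (6), there is $G_s(\cdot,y)\in L^2$, of norm $\lesssim1$, such that
$$(P_s^{-1}f)(y)=\int G_s(x,y)f(x)\,dx.$$
If $f_j$ is an approximate identity at $y$, symmetry and (6) give $P_s^{-1}f_j\to G_s(\cdot,y)$ in $L^2$. By interior estimates, the convergence also holds in $H^1_{\rm loc}$ and locally uniformly away from $y$.

For real $s$ we have $G_s=\int_0^\infty e^{-s^2t}h_t\,dt$. Here $h_t$ is the heat kernel of $b^{-1}\operatorname{div}(a\nabla)$ with respect to $b\,dx$. We use two published facts, both valid for measurable coefficients:

- the Gaussian bounds [9],
$$C^{-1}t^{-3/2}e^{-C|x-y|^2/t}\le h_t(x,y)\le Ct^{-3/2}e^{-|x-y|^2/(Ct)};$$
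- Norris's form of Varadhan's formula [8], $\ \lim_{t\to0}t\log h_t(x,y)=-d(x,y)^2/4$.

Integrating in $t$ gives, for real $s\geq 1$ and $r=|x-y|>0$,
$$\frac{e^{-Csr}}{Cr}\le G_s(x,y)\le\frac{Ce^{-sr/C}}r,\qquad\lim_{s\to+\infty}\frac{\log G_s(x,y)}s=-d(x,y).\tag{7}$$
The limit follows by Laplace's method. Times $t\ge t_0$ contribute at most $Ce^{-s^2t_0}$, and $s^2t+d^2/(4t)$ has its minimum $sd$ at $t=d/(2s)$.

Fix $z$ and abbreviate $G_s=G_s(\cdot,z)$. By the resolvent identity, $G_s-G_\sigma=(\sigma^2-s^2)P_s^{-1}(bG_\sigma)$. This function is continuous, and its value at $z$ is $(\sigma^2-s^2)\int bG_sG_\sigma$. Define
$$H(s)=C_B\,(G_s-G_1)(z)=C_B(1-s^2)\int bG_sG_1.$$
Then $H\in\mathcal A$ and $H'(s)=-2C_Bs\int bG_s^2$.

**Lemma 6.** *For every $z$ and real $s\ge1$, we have $H(s)\le-(s-1)/C$. If $z$ is a Lebesgue point of $a$ and $b$, then as $s\to+\infty$,*
$$\Gamma_s(y):=\frac1sG_s\Big(z+\frac ys,z\Big)\to\Gamma(y):=\frac{\rho(z)e^{-|y|/c(z)}}{4\pi|y|}\ \text{ in }L^2,\qquad\frac{H(s)}s\to-\frac{C_B\rho(z)}{4\pi c(z)}.$$

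*Proof.* A change of variables gives
$$H'(s)=-2C_B\int b(z+y/s)\Gamma_s(y)^2\,dy.$$
The lower bound in (7) proves the first claim.

The function $\Gamma_s$ is the Green function, with parameter $1$ and pole $0$, of the coefficients $a_s=a(z+\cdot/s)$ and $b_s=b(z+\cdot/s)$. By (7), $\Gamma_s\le Ce^{-|y|/C}/|y|$, which is square integrable. The $\Gamma_s$ are locally equicontinuous away from $0$. Hence they are precompact in $L^2$.

To identify the limit, fix $f\in L^2$. Let $\psi_s\in H^1$ solve $-\operatorname{div}(a_s\nabla\psi_s)+b_s\psi_s=f$, and let $\psi$ solve the same equation with the constants $a(z),b(z)$. At a Lebesgue point,
$$\|\psi_s-\psi\|_{H^1}\le C\|(a_s-a(z))\nabla\psi\|_2+C\|(b_s-b(z))\psi\|_2\to0.$$
With the uniform bound (6), this gives $\psi_s(0)\to\psi(0)$, that is, $\int\Gamma_sf\to\int\Gamma f$. So $\Gamma_s\to\Gamma$ in $L^2$. Finally,
$$H'(s)\to-2C_B\,b(z)\rho(z)^2\frac{c(z)}{8\pi}=-\frac{C_B\rho(z)}{4\pi c(z)}.\qquad\square$$

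### 2.3 Regular points

Call $z\in\Omega$ *regular* for a triple if it is a Lebesgue point of $a$ and the following holds. For each of $f=\hat v(\cdot,s)$ and $f=G_s(\cdot,x_0)$, there is a vector $\xi(s)=O(1)$ with
$$\|\nabla f-\xi\|_{L^2(|x-z|<\varepsilon)}=o(\varepsilon^{3/2}).\tag{8}$$

**Lemma 7.** *Almost every $z\in\Omega$ is regular. If $\rho$ is Hölder continuous and $J\in L^2(0,T;L^p(\Omega))$ with $p>3$, every $z\in\Omega$ is regular.*

*Proof.* Let $U\Subset\Omega$. The map $s\mapsto\nabla f\in L^2(U)$ is holomorphic and polynomially bounded on $\operatorname{Re}s>\frac12$.

Let $\mathcal H$ be the Hilbert space of $\mathbb C^3$-valued holomorphic functions on that half-plane that are square integrable with weight $|s|^{-N}$. For large $N$, expansion in an orthonormal basis of $L^2(U)$ shows that $\nabla f\in L^2(U;\mathcal H)$. By the mean value inequality, evaluation at $s\in\Pi$ has norm at most $C|s|^{N/2}$ on $\mathcal H$. Lebesgue's differentiation theorem in $L^2(U;\mathcal H)$ therefore gives (8) at almost every $z$.

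Under the additional assumptions, $f$ and $\operatorname{div}(a\nabla f)$ have $L^p(U)$ norms $\lesssim1$. The interior $C^{1,\alpha'}$ estimate for Hölder coefficients and $L^p$ right-hand sides [4, §8.11] then gives (8) at every point of $U$. $\square$

## 3. The echo to second order

Fix $z\in\Omega$, let $D=z+\varepsilon B$, and put
$$\|f\|_*^2=\|\nabla f\|_{L^2(D)}^2+\varepsilon^{-2}\|f\|_{L^2(D)}^2.$$
By scaling, every $f\in H^1(D)$ has an extension $\mathsf Ef$ with $\|\mathsf Ef\|_{H^1(\mathbb R^3)}\le C\|f\|_*$.

Let $\chi_s\in H^1(\mathbb R^3)$ equal $1$ in $D$ and satisfy $Q_s(\chi_s,\varphi)=0$ for all $\varphi\in H^1$ vanishing in $D$. By (5), it exists, is unique, and satisfies $\|\chi_s\|_{H^1}\lesssim\|1\|_*\lesssim\varepsilon^{1/2}$. The functional $\ell_s(f)=Q_s(\chi_s,f)$ depends only on $f|_D$, so
$$|\ell_s(f)|\lesssim\varepsilon^{1/2}\|f\|_*.\tag{9}$$
Define the capacity
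$$M_s=\ell_s(1)=Q_s(\chi_s,\chi_s)=Q_s(\chi_s,\bar\chi_s).$$
Then $M_s=O(\varepsilon)$. Sobolev's inequality gives $\|\nabla\chi_s\|_2^2\ge|D|^{1/3}/C$, so (5) gives $1/M_s=O(\varepsilon^{-1})$.

**Lemma 8.** *Let $z$ be a Lebesgue point of $a$.*

*(i) If $\psi=P_s^{-1}f$, then $|\ell_s(\psi)-M_s\psi(z)|\lesssim\varepsilon^{1+\alpha}\|f\|_2$.*

*(ii) There are real numbers $\gamma_\varepsilon$, independent of $s$, with $\varepsilon\gamma_\varepsilon\to0$ and*
$$\frac{C_B}{M_s}=\frac{\rho(z)}\varepsilon+\gamma_\varepsilon+H(s)+O(\varepsilon^\alpha).\tag{10}$$

*(iii) $\ell_s(x_j-z_j)=o(\varepsilon^2)$ for $j=1,2,3$.*

*Proof.* (i) Caccioppoli's inequality and (6) give
$$\|\psi-\psi(z)\|_*\le C\varepsilon^{-1}\|\psi-\psi(z)\|_{L^2(|x-z|<C\varepsilon)}+C\varepsilon\|f-s^2b\psi\|_2\lesssim\varepsilon^{1/2+\alpha}\|f\|_2.$$
Now apply (9).

(ii) Since $\ell_s(\psi)=\int\chi_sf$, part (i) says that $\|\chi_s/M_s-G_s\|_2\lesssim\varepsilon^\alpha$. In particular, $\|\chi_1\|_2\le C\varepsilon$. Also $M_s=Q_s(\chi_s,\chi_1)$ and $M_1=Q_1(\chi_s,\chi_1)$. Therefore
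$$\frac{C_B}{M_s}-\frac{C_B}{M_1}=C_B(1-s^2)\int b\,\frac{\chi_s}{M_s}\frac{\chi_1}{M_1}=H(s)+O(\varepsilon^\alpha).$$
Define $\gamma_\varepsilon=C_B/M_1-\rho(z)/\varepsilon$. It remains to show that $M_1/\varepsilon\to C_Ba(z)$.

The functions $X_\varepsilon(y)=\chi_1(z+\varepsilon y)$ are bounded in $L^6$, with gradients bounded in $L^2$. For $\psi\in C_c^\infty$,
$$\varepsilon^{-1}\ell_1\Big(\psi\Big(\frac{\cdot-z}\varepsilon\Big)\Big)=\int a(z+\varepsilon y)\nabla X_\varepsilon\cdot\nabla\psi+\varepsilon^2\int b(z+\varepsilon y)X_\varepsilon\psi.$$
Here $a(z+\varepsilon\,\cdot)\nabla\psi\to a(z)\nabla\psi$ in $L^2$. The left side vanishes when $\psi$ is supported outside $\overline B$. So every weak limit of $X_\varepsilon$ is harmonic outside $\overline B$ and equals $1$ in $B$, and hence equals $X$.

The displayed expression thus tends to $a(z)\int\psi\,d\nu$. Taking $\psi=1$ near $\overline B$ proves (ii).

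(iii) Taking $\psi=y_j$ near $\overline B$ proves (iii) for $s=1$, because $\int y\,d\nu=0$.

For general $s$ and $\varphi\in H^1$,
$$\ell_s(\varphi)-\ell_1(\varphi)=Q_s(\chi_s-\chi_1,\varphi)+(s^2-1)\int b\chi_1\varphi.$$
Take $\varphi=\overline{\chi_s-\chi_1}$, for which the left side vanishes. This gives $\|\chi_s-\chi_1\|_{H^1}\lesssim\|\chi_1\|_2\lesssim\varepsilon$. Taking $\varphi=\mathsf Ef$ then gives $|\ell_s(f)-\ell_1(f)|\lesssim\varepsilon\|f\|_*$. For $f=x_j-z_j$, this is $O(\varepsilon^{5/2})$. $\square$

Define
$$\Lambda(s)=\frac1{\rho(z)+\mu s^{-2}},\qquad Y(s)=\widehat{W_1}(s)=-C_B\,\Lambda(s)\,G_s(z,x_0)\,\hat v(z,s).\tag{11}$$
Both belong to $\mathcal A$. The poles of $\Lambda$ are $\pm i\sqrt{\mu/\rho(z)}$, corresponding to the Minnaert frequency. By (7) and (A),
$$\tau(Y)=d(z,x_0)+\tau(\hat v(z,\cdot)).\tag{12}$$
So $z$ is audible exactly when $\tau(Y)<T$.

**Theorem 9.** *For any triple and any regular point $z$, the function $Y_\varepsilon=\hat w_\varepsilon/\varepsilon$ satisfies $Y_\varepsilon=Y+o(1)$ and*
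$$Y_\varepsilon+\varepsilon\Lambda(\gamma_\varepsilon+H)\,Y_\varepsilon=Y+o(\varepsilon).\tag{13}$$

*Proof.* We drop the subscript $s$. Let $Q^\varepsilon$ be the form of the medium with the bubble, and put
$$\|f\|_\varepsilon^2=\|f\|_{H^1(\mathbb R^3)}^2+\varepsilon^{-2}\|f\|_{H^1(D)}^2.$$
Then $|Q^\varepsilon(f,g)|\lesssim\|f\|_\varepsilon\|g\|_\varepsilon$, and (5) gives $\|f\|_\varepsilon^2\lesssim|Q^\varepsilon(f,\bar f)|$.

*Step 1: the scattering form.* For $f\in H^1$, define $U_f\in H^1$ by $Q^\varepsilon(U_f,\cdot)=Q(f,\cdot)$. Then $\|U_f\|_\varepsilon\lesssim\|f\|_{H^1}$. Set
$$\mathcal T(f,g)=Q(f-U_f,g)=(Q^\varepsilon-Q)(U_f,g).$$
This form is symmetric, because $Q(U_f,g)=Q^\varepsilon(U_f,U_g)$. The last expression depends on $g$ only through $g|_D$. By symmetry, $\mathcal T$ depends only on $f|_D$ and $g|_D$. Using extensions, we get
$$|\mathcal T(f,g)|\lesssim\|f\|_*\|g\|_*.\tag{14}$$

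We have $\hat u=U_{\hat v}$. Take $g=P_s^{-1}f_j$, with $f_j$ an approximate identity at $x_0$, and pass to the limit. This yields
$$\hat w_\varepsilon=-\mathcal T\big(\hat v,G_s(\cdot,x_0)\big).\tag{15}$$

*Step 2: constant incident fields.* Put $m=(\varepsilon^2k_1)^{-1}-b$ in $D$, and
$$\beta=\int_Dm=\varepsilon|B|/k_1+O(\varepsilon^3).$$
Since $\chi=1$ in $D$,
$$Q^\varepsilon(\chi,\varphi)=\ell(\varphi)+s^2\int_Dm\varphi.$$
Taking $\varphi=\bar\chi$ and using $\|\chi\|_\varepsilon^2\ge\varepsilon|B|$ gives $\varepsilon\lesssim|M+s^2\beta|$. Hence $\lambda=M/(M+s^2\beta)$ is $O(1)$.

The function $r=U_\chi-\lambda\chi$ satisfies
$$Q^\varepsilon(r,\varphi)=(1-\lambda)\ell(\varphi)-\lambda s^2\int_Dm\varphi.$$
The right side is $\lesssim\varepsilon^{1/2}\|\varphi\|_*$. By the choice of $\lambda$, it vanishes when $\varphi$ is constant in $D$. Poincaré's inequality in $D$ therefore gives
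$$|Q^\varepsilon(r,\varphi)|\lesssim\varepsilon^{1/2}\|\nabla\varphi\|_{L^2(D)}\le\varepsilon^{3/2}\|\varphi\|_\varepsilon.$$
Thus $\|r\|_\varepsilon\lesssim\varepsilon^{3/2}$. Since $Q^\varepsilon(r,\chi)=0$, we also have
$$Q(r,\chi)=Q^\varepsilon(r,U_\chi)=Q^\varepsilon(r,r)=O(\varepsilon^3).$$
Now $\mathcal T(\chi,g)=(1-\lambda)\ell(g)-Q(r,g)$. Consequently
$$|\mathcal T(1,g)-(1-\lambda)\ell(g)|\lesssim\varepsilon^{3/2}\|g\|_*,\qquad\mathcal T(1,1)=(1-\lambda)M+O(\varepsilon^3).\tag{16}$$

*Step 3: conclusion.* Let $f$ be either argument in (15), and write
$$f-f(z)=\xi\cdot(x-z)+e.$$
By (8) and Poincaré's inequality, the averages of $e$ over the balls about $z$ of radii $\varepsilon$ and $\varepsilon/2$ differ by $o(\varepsilon)$. Also $e$ is continuous, with $e(z)=0$. Summing over dyadic radii and using Poincaré's inequality again gives $\|e\|_*=o(\varepsilon^{3/2})$. By (9) and Lemma 8(iii),
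$$\|f-f(z)\|_*=O(\varepsilon^{3/2}),\qquad\ell(f-f(z))=o(\varepsilon^2).$$

Expanding (15) bilinearly and using (14) and (16), we obtain
$$\hat w_\varepsilon=-(1-\lambda)M\,G_s(z,x_0)\,\hat v(z,s)+o(\varepsilon^2).$$
In particular $Y_\varepsilon=O(1)$. By (10),
$$\frac{C_B}{(1-\lambda)M}=\frac{C_B}M+\frac{C_B}{s^2\beta}=\frac1{\varepsilon\Lambda}+\gamma_\varepsilon+H+O(\varepsilon^\alpha).$$
Multiplying the formula for $\hat w_\varepsilon$ by $\Lambda$ times this quantity gives (13). Since $\varepsilon\gamma_\varepsilon\to0$, it follows that $Y_\varepsilon=Y+o(1)$. $\square$

## 4. Uniqueness

The next lemma eliminates the sources.

**Lemma 10.** *Let $z$ be regular for two triples and audible for the first. Suppose their echoes agree at $z$. Then $W_1=\tilde W_1$ for $t<T$, so $z$ is audible for both. Moreover, there are real $\gamma,\tilde\gamma$ and $\delta>0$ such that*
$$\big|\Lambda(\gamma+H)-\tilde\Lambda(\tilde\gamma+\tilde H)\big|\le e^{-\delta s}\quad\text{for arbitrarily large real }s.\tag{17}$$
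*If $\rho(z)\ne\tilde\rho(z)$, then also $(\gamma_\varepsilon,\tilde\gamma_\varepsilon)\to(\gamma,\tilde\gamma)$ along a sequence $\varepsilon\to0$.*

*Proof.* We work along a sequence for which $(Y_\varepsilon-\tilde Y_\varepsilon)/\varepsilon\rightsquigarrow0$. Theorem 9 gives $\tau(Y-\tilde Y)\ge T$, which is the first claim.

Since $\varepsilon\tilde\gamma_\varepsilon$ is bounded,
$$\tilde\Lambda(\tilde\gamma_\varepsilon+\tilde H)(Y_\varepsilon-\tilde Y_\varepsilon)\rightsquigarrow0.$$
Subtract the two versions of (13) and divide by $\varepsilon$. We get
$$(S_\varepsilon+\Lambda H-\tilde\Lambda\tilde H)\,Y_\varepsilon\rightsquigarrow0,\qquad S_\varepsilon=\gamma_\varepsilon\Lambda-\tilde\gamma_\varepsilon\tilde\Lambda.\tag{18}$$

The $S_\varepsilon$ lie in the real span of $\Lambda$ and $\tilde\Lambda$, which is finite-dimensional. Suppose they are unbounded. Divide (18) by $\|S_\varepsilon\|$ and pass to a subsequence. This produces a nonzero rational function $S$ with $\tau(SY)\ge T>\tau(Y)$, contradicting (B).

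Hence a subsequence of $S_\varepsilon$ converges to some $\gamma\Lambda-\tilde\gamma\tilde\Lambda$. Passing to the limit in (18) and applying (B) gives (17). If $\rho(z)\ne\tilde\rho(z)$, then $\Lambda$ and $\tilde\Lambda$ are linearly independent, so the coefficients converge as well. $\square$

### Proof of Theorem 2

Let $z$ be regular for both triples and a Lebesgue point of $b$ and $\tilde b$. By Lemma 7, this excludes only a null set.

(a) By Lemma 6, $\Lambda(\gamma+H)/s\to-C_B/(4\pi c(z))$ as $s\to+\infty$. The analogous limit holds for the second triple. So (17) gives $c(z)=\tilde c(z)$.

(b) For the bubble types $i=1,2$, let $A_i=W_1^{(i)}/C_{B_i}$. By Lemma 10, these distributions are the same for both triples on $t<T$. By (11),
$$\rho(z)\,\partial_t^2(A_1-A_2)=\mu_2A_2-\mu_1A_1.$$
The transform of $\partial_t^2(A_1-A_2)$ is $(\mu_2-\mu_1)\Lambda_2\hat A_1$. By (A) and audibility, this distribution is nonzero on $t<T$. Hence $\rho(z)=\tilde\rho(z)$. Part (a) then gives $k(z)=\tilde k(z)$.

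*The source.* Suppose that the media coincide, and that $\tau(Y-\tilde Y)\ge T$ for a.e. $z\in\Omega$. Apply (12) to the source $J-\tilde J$. It gives $v(z,t)=\tilde v(z,t)$ for $t<T-d(z,x_0)$. So $v=\tilde v$ in the open set $\mathcal Q$, and (1) gives $J=\tilde J$ there. $\square$

### Proof of Theorem 1

By Theorem 2(a), $c=\tilde c$ almost everywhere. By Lemma 7, every point of $\Omega$ is regular for both triples. By Lemma 10, every point is audible for both.

Suppose $\rho\ne\tilde\rho$. After exchanging the triples if necessary,
$$\Phi:=\max_{\mathbb R^3}\rho/\tilde\rho>1,$$
and the maximum is attained at some $z\in\Omega$. Then $\tilde a\le\Phi a$. Since the speeds agree, also $\tilde b\le\Phi b$.

For real $s\ge1$, Dirichlet's principle says that $M_s$ is the minimum of $Q_s(f,f)$ over real $f\in H^1$ equal to $1$ in $D$. Hence $\tilde M_s\le\Phi M_s$, that is,
$$\frac{C_B}{M_s}\le\Phi\,\frac{C_B}{\tilde M_s}.$$

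Insert (10) at the point $z$. The terms of order $1/\varepsilon$ cancel, because $\rho(z)=\Phi\tilde\rho(z)$. Let $\varepsilon\to0$ along the sequence in the last claim of Lemma 10. With $Z=-(\gamma+H)$ and $\tilde Z=-(\tilde\gamma+\tilde H)$, we obtain
$$\tilde Z(s)\le Z(s)/\Phi\qquad\text{for all real }s\ge1.$$
By the first claim of Lemma 6, $Z(s)\ge s/C$ for large $s$. Therefore, for all large $s$,
$$\Lambda Z-\tilde\Lambda\tilde Z\ \ge\ Z\Big(\frac1{\rho(z)+\mu s^{-2}}-\frac1{\rho(z)+\Phi\mu s^{-2}}\Big)\ \ge\ \frac1{C's}.$$
This contradicts (17).

Thus $\rho=\tilde\rho$, and hence $k=\tilde k$ almost everywhere. The last paragraph of the proof of Theorem 2 gives $J=\tilde J$ in $\mathcal Q$. $\square$

## 5. Reconstruction

In this section $\rho\in W^{2,\infty}$. Put
$$\phi=\rho^{-1/2},\qquad q=\Delta\phi/\phi\in L^\infty,\qquad L_s=-\Delta+q+s^2c^{-2}.$$
The Liouville transformation reads $P_s(\psi/\phi)=\phi L_s\psi$. So $L_s^{-1}=\phi P_s^{-1}\phi$, and $L_s$ has the Green function $\mathcal G_s(x,z)=\phi(x)\phi(z)G_s(x,z)$.

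Since $(1-\Delta)\mathcal G_s=\delta_z+(1-q-s^2c^{-2})\mathcal G_s$, we have
$$\Big\|\mathcal G_s(\cdot,z)-\frac{e^{-|\cdot-z|}}{4\pi|\cdot-z|}\Big\|_{H^2}\lesssim1.\tag{19}$$
In particular, the regular part
$$\mathcal R(z,s)=\lim_{x\to z}\Big(\mathcal G_s(x,z)-\frac1{4\pi|x-z|}\Big)$$
exists. For the medium $(1,c^2)$, these objects are $\mathcal G_s^0$ and $\mathcal R^0$.

**Lemma 11.** *At every $z\in\Omega$, the numbers $\gamma_\varepsilon$ have a limit $\gamma$, and $\gamma+H(s)=C_B\rho(z)\mathcal R(z,s)$ for real $s\ge1$.*

*Proof.* Fix a real $s\ge1$. Let
$$n_\varepsilon(x)=\frac{X((x-z)/\varepsilon)}{C_B\varepsilon},\qquad\nu_\varepsilon=-\Delta n_\varepsilon.$$
Then $\nu_\varepsilon$ is a probability measure on $\overline D$ with barycentre $z$. As an element of $H^{-1}$, it annihilates functions vanishing in $D$. Its potential $n_\varepsilon$ tends to $n=1/(4\pi|x-z|)$ in $L^2_{\rm loc}$, and smoothly away from $z$.

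Take $\zeta\in C_c^\infty$ equal to $1$ near $z$. Then
$$L_s(\zeta n_\varepsilon)=\nu_\varepsilon+F_\varepsilon,\qquad L_s(\zeta n)=\delta_z+F,\qquad F_\varepsilon\to F\text{ in }L^2.$$
Put $g_\varepsilon=-L_s^{-1}F_\varepsilon$. Since $\mathcal G_s-\zeta n=-L_s^{-1}F$, estimate (6) gives $g_\varepsilon(z)\to\mathcal R(z,s)$.

We have $P_s\big((\zeta n_\varepsilon+g_\varepsilon)/\phi\big)=\phi\nu_\varepsilon$. Test this equation with $\chi_s$, and use that $n_\varepsilon=1/(C_B\varepsilon)$ in $D$:
$$\frac{\ell_s(1/\phi)}{C_B\varepsilon}+\ell_s(g_\varepsilon/\phi)=\int\phi\,d\nu_\varepsilon=\phi(z)+O(\varepsilon^2).$$
Taylor's formula, (9) and Lemma 8(iii) give $\ell_s(1/\phi)=M_s/\phi(z)+o(\varepsilon^2)$. Lemma 8(i), applied to $g_\varepsilon/\phi=-P_s^{-1}(\phi F_\varepsilon)$, gives $\ell_s(g_\varepsilon/\phi)=M_s\mathcal R/\phi(z)+o(\varepsilon)$. Hence
$$\frac{\phi(z)^2}{M_s}=\frac1{C_B\varepsilon}+\mathcal R(z,s)+o(1).$$
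Comparison with (10) proves the lemma. $\square$

By Theorem 9 and Lemma 11, at every regular point
$$\hat w_\varepsilon=\varepsilon\widehat{W_1}+\varepsilon^2\widehat{W_2}+o(\varepsilon^2),\qquad\widehat{W_2}=-\Lambda(\gamma+H)\,\widehat{W_1}.\tag{20}$$

### Proof of Theorem 3

Let $z$ be regular, audible, and a Lebesgue point of $b$ and $q$. The expansion is (20).

By the choice of $\eta$, we have $\tau(I_1)<\theta<\tau(I_j-\widehat{W_j})$ for $j=1,2$. By (4), $\Sigma$ is unbounded. By (4), (20) and Lemma 11, there is $\delta>0$ such that
$$\Big|K(s)+\frac{\mathcal R(z,s)}{1+\mu/(\rho(z)s^2)}\Big|\le Ce^{-\delta s}\qquad(s\in\Sigma).\tag{21}$$
Lemmas 6 and 11 give $\mathcal R(z,s)/s\to-1/(4\pi c(z))$. This proves (2).

The resolvent identity gives $\mathcal R^0-\mathcal R=\int q\,\mathcal G_s^0\,\mathcal G_s\,dx$. Substitute $x=z+y/s$ and apply Lemma 6 to both Green functions:
$$s(\mathcal R^0-\mathcal R)\to q(z)\int\frac{e^{-2|y|/c(z)}}{16\pi^2|y|^2}\,dy=\frac{q(z)c(z)}{8\pi}.$$
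With (21), this gives, along $\Sigma$,
$$s(K+\mathcal R^0)\to\frac{q(z)c(z)}{8\pi}-\frac\mu{4\pi c(z)\rho(z)}.$$
Thus $V=q-2\mu c^{-2}\phi^2$, which is the equation in (3). The function $\phi-1$ is Lipschitz and vanishes outside $\Omega$, so it lies in $H^1_0(\Omega)$.

For uniqueness we use the argument of Brezis and Oswald [2]. Let $\psi$ be another solution. Test the equation for $\phi$ with $(\phi^2-\psi^2)/\phi$, test the equation for $\psi$ with $(\phi^2-\psi^2)/\psi$, and subtract:
$$\int_\Omega(\phi^2+\psi^2)\Big|\nabla\log\frac\phi\psi\Big|^2+2\mu\int_\Omega c^{-2}(\phi^2-\psi^2)^2=0.$$
So $\psi=\phi$.

The medium, and hence the kernel in (11), is now known. By (12), applied to differences, $W_1|_{t<T}$ determines $v(z,t)$ for $t<T-d(z,x_0)$. $\square$

## 6. Sharpness and audibility

### Proof of Theorem 4

Choose a real $\zeta\in C_c^\infty(\mathbb R^3)$ that has no zero in $\Omega$ and vanishes to infinite order at $x_0$. Regard $\Lambda(x,s)=(\rho(x)+\mu s^{-2})^{-1}$ as a function of $x$. Its $W^{2,\infty}$ norm is $\lesssim1$.

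For a large integer $n$, prescribe the Laplace transforms of $v$ and $\tilde v$ to be, respectively,
$$s^{-n}\zeta(x)\,\tilde\Lambda(x,s)\,\tilde G_s(x,x_0)\qquad\text{and}\qquad s^{-n}\zeta(x)\,\Lambda(x,s)\,G_s(x,x_0).$$

We check that these waves come from admissible sources. By (19) and the flatness of $\zeta$ at $x_0$, the function $\zeta\tilde{\mathcal G}_s(\cdot,x_0)$ has norm $\lesssim1$ in $H^2\subset W^{1,6}$. Its Laplacian is
$$\zeta(\tilde q+s^2\tilde c^{-2})\tilde{\mathcal G}_s+2\nabla\zeta\cdot\nabla\tilde{\mathcal G}_s+\tilde{\mathcal G}_s\Delta\zeta,$$
which has $L^6$ norm $\lesssim1$ for the same reasons.

So for large $n$, $\|P_s\hat v\|_6\le C|s|^{-2}$, and $P_s\hat v$ is supported in $\operatorname{supp}\zeta$. Its inverse transform is real, continuous with values in $L^6$, and zero for $t<0$. Let $J$ be its restriction to $(0,T)$, and define $\tilde J$ in the same way. By causality, these sources generate the prescribed waves for $t<T$.

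Both waves vanish at $x_0$. By (7) and (A), the support of $v(z,\cdot)$ begins at $\tilde d(z,x_0)<T-d(z,x_0)$. So every $z\in\Omega$ is audible for the first triple, and likewise for the second.

By (11), for $t<T$ both $W_1$ and $\tilde W_1$ equal the inverse transform of
$$-C_Bs^{-n}\zeta(z)\,\Lambda\tilde\Lambda\,G_s(z,x_0)\tilde G_s(z,x_0).$$
Every point is regular by Lemma 7. Hence (20) gives $\varepsilon^{-2}(w_\varepsilon-\tilde w_\varepsilon)\to W_2-\tilde W_2$ in $\mathcal D'(-\infty,T)$. $\square$

### Proof of Proposition 5

(a) Write $J=J_1+J_2$, where $J_1$ is the restriction of $J$ to the cone. Let $v_1,v_2$ be the corresponding waves. We may assume $J_1\ge0$.

By finite propagation speed, $v_2(z,t)=0$ for $t<\theta$. The usual energy proof applies here, because $c|\nabla d(\cdot,z)|\le1$ a.e.

For some $\theta'<\theta$, the function $J_1$ is positive on a subset of $\{t+d(y,z)<\theta'\}$ of positive measure. By (7) and Fatou's lemma,
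$$e^{\theta's}\hat v_1(z,s)=\iint e^{(\theta'-t)s}G_s(y,z)J_1(y,t)\,dy\,dt\to\infty\qquad(s\to+\infty).$$
By (4), $\tau(\hat v_1(z,\cdot))\le\theta'<\theta$. So $z$ is audible.

(b) For a test function $\varphi(t)$, put $v_\varphi=\int v\varphi\,dt$ and $J_\varphi=\int J\varphi\,dt$. Then
$$J_\varphi=b\,v_{\varphi''}-\operatorname{div}(a\nabla v_\varphi).$$
Since $a$ is Lipschitz, $v_\varphi\in H^2_{\rm loc}$.

Consider the set of inaudible $z$ with $\operatorname{supp}\varphi\subset(-\infty,T-d(z,x_0))$. Both $v_\varphi$ and $v_{\varphi''}$ vanish there. The first and second derivatives of an $H^2_{\rm loc}$ function vanish almost everywhere on its zero set. So $J_\varphi=0$ almost everywhere on this set.

Let $\varphi$ run through a countable dense subset of $C_c^\infty(-\infty,r)$, for each rational $r$. We conclude that $J(z,\cdot)=0$ on $(0,T-d(z,x_0))$ for almost every inaudible $z$. $\square$
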